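\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The number of generators of the polynomial algebra]{On the growth of the number of generators of the polynomial algebra over the Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We estimate the number of generators of degree $(k-1)(2^d-1)$ in a minimal generating set of $P_k=\F[x_1,\ldots,x_k]$ over the mod-2 Steenrod algebra. Its logarithm is determined asymptotically as $k\to\infty$, uniformly in $d$. For $d\ge k$ the number is $2^{k^2/2+O(k\log k)}$, and for fixed $d$ we give an asymptotic formula for the number itself. This improves the lower bounds of Mothebe and of Ph\'uc and Sum by a factor at least exponential in $k$.

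\bigskip
\noindent{\bf R\'esum\'e.}
Nous estimons le nombre minimal de g\'en\'erateurs de $P_k$ sur l'alg\`ebre de Steenrod en degr\'e $(k-1)(2^d-1)$. Lorsque $k\to\infty$, nous obtenons un \'equivalent de son logarithme, uniforme en $d$, et un \'equivalent de ce nombre lui-m\^eme pour $d$ fix\'e.

\section{Introduction}\label{s1}

Throughout, $P_k=\F[x_1,\ldots,x_k]$ is graded by $\deg x_i=1$. As the mod-2 cohomology ring of $(\mathbb Z/2)^k$, it carries an action of the Steenrod algebra $\A$. The elements of $\A^+P_k$, where $\A^+$ is the positive-degree part of $\A$, are the {\it hit} polynomials. Peterson's {\it hit problem} asks for a basis of $QP_k=P_k/\A^+P_k$. The dimension of the degree $n$ part $(QP_k)_n$ counts the elements of degree $n$ in a minimal homogeneous set of $\A$-generators of $P_k$.

Complete answers are known for $k\le4$ (see Kameko \cite{ka}, Sum \cite{su} and the book of Walker and Wood \cite{wwb}). For general $k$, Carlisle and Wood \cite{cw} showed that $\dim(QP_k)_n$ is bounded independently of $n$. Kameko conjectured the bound $\prod_{i=1}^k(2^i-1)$. This is the exact dimension in suitable generic degrees (Crabb and Hubbuck \cite{ch}, Nam \cite{na}, Sum \cite{su}), but Sum disproved the conjecture for $k\ge5$. Walker and Wood \cite{ww} bounded the dimension by a number of Young tableaux when $n+k$ is a sum of $k$ distinct powers of $2$. Recently, Ph\'uc and Danchev \cite{pd} gave bounds in all degrees, using explicit dual classes and minors of the matrix of the Steenrod squares.

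This paper concerns the degrees
\begin{equation}\label{deg}
n=(k-1)(2^d-1),\qquad k\ge3,\quad d\ge1.
\end{equation}
Put $p=\min\{k,d\}$ and $q=\min\{k,d-1\}$. Strengthening a result of Mothebe \cite{mo}, Ph\'uc and Sum \cite{ps} proved that
\begin{equation}\label{old}
\dim(QP_k)_n\ge c(k,d):=\sum_{t=1}^p\binom kt+(k-3)\binom k2\sum_{u=1}^q\binom ku .
\end{equation}
They settled the case $k=5$ in \cite{ps2}. For large $d$, a formula of Sum (Theorem \ref{sum} below) reduces the question to one in $k-1$ variables. To our knowledge, the rate of growth in $k$ has not been determined. We prove the following.

\medskip\noindent
{\bf Main Theorem.} {\it Let $n$ be as in \eqref{deg}, let $p=\min\{k,d\}$, and set
$$C(k,d)=2^{-\binom p2}\binom{(k-1)2^p}{k-1}.$$

{\rm i)} There is an absolute constant $\gamma>0$ such that, for all $k\ge3$ and $d\ge1$,
$$\gamma^p\,C(k,d)\le\dim(QP_k)_n\le(6p)^p\,C(k,d).$$

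{\rm ii)} For every fixed $d$,
$$\lim_{k\to\infty}\frac{\dim(QP_k)_n}{\binom{(k-1)2^d}{k-1}}=\prod_{i\ge1}\Big(1-(1-2^{-d})^{2^i-1}\Big).$$}

Thus $\log\dim(QP_k)_n\sim\log C(k,d)$ as $k\to\infty$, uniformly in $d$. While $c(k,d)<k^32^k$, the true dimension is asymptotic to $0.434\ldots\times\binom{2k-2}{k-1}$ for $d=1$, and it is $2^{k^2/2+O(k\log k)}$ for $d\ge k$. We do not optimize $\gamma$, so for small $k$ the theorem does not replace \eqref{old}. We do not know whether $(6p)^p$ can be lowered to $2^{O(p)}$.

Part i) comes from two explicit inequalities which are not restricted to the degrees \eqref{deg}, Propositions \ref{upper} and \ref{lower}. The first shows that, for $m\ge k$, Kameko's bound holds up to a factor $4m^k$ in every degree below $2^m$. The second builds on the work of Mitchell \cite{mi}, Mitchell and Priddy \cite{mp}, and Walker and Wood \cite{ww} on the Steinberg module. For $d\ge k$, a lower bound $2^{k^2/2-o(k^2)}$ can already be deduced from \cite{ww} and \cite{ka}, so in that range the main novelty is the upper bound. In part ii) we split off free summands over finite subalgebras of $\A$, as Ault \cite{au} did for $\A(1)$.

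Section \ref{s2} collects the known results that we use. The proofs, followed by the comparison with \eqref{old}, are in Section \ref{s3}.

\section{Preliminaries}\label{s2}

\begin{nota}
For a graded vector space $M$, we write $M(z)=\sum_i(\dim M_i)z^i$. For an $\A$-module $M$, we put $QM=M/\A^+M$. We write $f\equiv g$ if $f+g$ is hit, and we set $P_0=\F$. Let
$$h(k,n)=\dim(P_k)_n=\binom{n+k-1}{k-1},$$
with $h(k,n)=0$ for $n<0$. For $k,n\ge1$ we have
\begin{equation}\label{ratio}
\frac{h(k,n-1)}{h(k,n)}=\frac n{n+k-1},\qquad \frac{h(k-1,n)}{h(k,n)}=\frac{k-1}{n+k-1},
\end{equation}
and therefore
\begin{equation}\label{geom}
h(k,n-i)\le\Big(\frac n{n+k-1}\Big)^ih(k,n),\qquad i\ge0.
\end{equation}
All constants implied by the symbol $O$ are absolute.
\end{nota}

Let $Sq(I)$, $I=(i_1,i_2,\ldots)$, be the Milnor basis of $\A$, and let $\chi$ be the conjugation \cite{mil}. Put $|I|=\sum_ti_t$ and $\xi^I=\prod_t\xi_t^{i_t}$. By the Cartan formula, the maps
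$$\lambda(f)=\sum_ISq(I)(f)\,\xi^I,\qquad\bar\lambda(f)=\sum_I\chi(Sq(I))(f)\,\xi^I$$
are ring homomorphisms $P_k\to P_k[[\xi_1,\xi_2,\ldots]]$. Moreover, $\lambda(x_j)=\sum_{t\ge0}\xi_tx_j^{2^t}$, where $\xi_0=1$. The identity $\bar\lambda(f^2)=\bar\lambda(f)^2$ gives
\begin{equation}\label{square}
\chi(Sq(I))(f^2)=\begin{cases}\big(\chi(Sq(J))(f)\big)^2,&\text{if }I=2J,\\0,&\text{if $I$ has an odd entry.}\end{cases}
\end{equation}

\begin{lem}[See Wood \cite{wo}, Walker and Wood \cite{ww}]\label{chi}
For $f,g\in P_k$ and $\theta\in\A$, we have $f\,\theta(g)\equiv\chi(\theta)(f)\,g$.
\end{lem}

The next three inequalities are standard.

\begin{lem}\label{std}
Let $k\ge1$ and $n\ge0$.

{\rm i)} $\dim(QP_k)_n\le\sum_{i=0}^n\dim(QP_a)_i\,h(k-a,n-i)$ for $0<a<k$.

{\rm ii)} $\dim(QP_{k+1})_{n+2^j-1}\ge\dim(QP_k)_n$ for $j\ge0$.

{\rm iii)} $\dim(QP_k)_{2n+k}\ge\dim(QP_k)_n$.
\end{lem}

\begin{proof}
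By Lemma \ref{chi}, $QP_k$ is spanned by the products of $\A$-generators of $P_a$ with monomials in $x_{a+1},\ldots,x_k$. This gives i). Since $x^{2^j-1}$ is not hit in $\F[x]$, taking the coefficient of $x_{k+1}^{2^j-1}$ is an $\A$-linear surjection $P_{k+1}\to P_k$. This gives ii). Part iii) is the surjectivity of Kameko's homomorphism \cite{ka}.
\end{proof}

Let $\A(r)$ be the Hopf subalgebra generated by $Sq^1,Sq^2,\ldots,Sq^{2^r}$. We use the following facts (see Margolis \cite{ma}). The $Sq(i_1,\ldots,i_{r+1})$ with $i_t<2^{r+2-t}$ form a basis of $\A(r)$, so its Poincar\'e series is
\begin{equation}\label{ar}
A_r(z)=\prod_{t=1}^{r+1}\frac{1-z^{2^{r+2-t}(2^t-1)}}{1-z^{2^t-1}}.
\end{equation}
The socle of $\A(r)$ is spanned by its top class $Sq(2^{r+1}-1,\ldots,3,1)$. Free $\A(r)$-modules are injective. If $F$ is free on a graded vector space $V$ and $N$ is any $\A(r)$-module, then $F\otimes N$ is free on $V\otimes N$.

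The Steinberg module $St_m$ of $GL_m(\F)$ is absolutely irreducible and projective, of dimension $2^{\binom m2}$. Put $b_m=2^m-m-1$.

\begin{thm}[See Mitchell and Priddy \cite{mp}, Walker and Wood \cite{ww}]\label{stein}
The multiplicity of $St_m$ as a composition factor of $(P_m)_i$ is $0$ for $i<b_m$ and $1$ for $i=b_m$. Furthermore, $(QP_m)_{b_m}\cong St_m$.
\end{thm}

\begin{thm}[See Sum \cite{su}]\label{sum}
Suppose that $d_1>\cdots>d_{k-2}\ge d_{k-1}\ge k-1\ge3$. Put $n=\sum_{i=1}^{k-1}(2^{d_i}-1)$ and $n'=\sum_{i=1}^{k-2}(2^{d_i-d_{k-1}}-1)$. Then
$$\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_{n'}.$$
\end{thm}

\section{Proof of Main Theorem}\label{s3}

For the upper bound we eliminate the variables one at a time. To eliminate $x_a$, we need operators which take hit values and are linear over $P_{a-1}\subset P_k$.

\begin{defn}\label{theta}
Fix $a$ with $1\le a\le k$. The product of the $X+v$, taken over all $v$ in the $\F$-span of $x_1,\ldots,x_{a-1}$, is an additive polynomial in $X$. Hence
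$$\prod_v(X+v)^2=\sum_{t=1}^aw_tX^{2^t},$$
where $w_a=1$ and $w_1,\ldots,w_{a-1}$ are squares of homogeneous elements of positive degree in $P_{a-1}$, the Dickson invariants. For $j\ge0$ and $f\in P_k$, define
$$\Theta_j(f)=\sum_{I=(i_1,\ldots,i_a),\ |I|=j}w^I\,Sq(I)(f),\qquad w^I=w_1^{i_1}\cdots w_a^{i_a}.$$
\end{defn}

The operator $\Theta_1$ is the classical combination of Milnor derivations with Dickson coefficients (compare Adams and Wilkerson \cite{aw}).

\begin{lem}\label{oper}
For $j\ge1$, the operator $\Theta_j$ is $P_{a-1}$-linear and all its values are hit.
\end{lem}

\begin{proof}
In $\lambda$, substitute $\xi_t=\eta w_t$ for $1\le t\le a$ and $\xi_t=0$ for $t>a$. This shows that $\sum_j\eta^j\Theta_j$ is the ring homomorphism $P_k\to P_k[\eta]$ which sends $x_i$ to $x_i+\eta\prod_v(x_i+v)^2$. It fixes $x_1,\ldots,x_{a-1}$, so each $\Theta_j$ is $P_{a-1}$-linear.

By Lemma \ref{chi}, we have $\Theta_j(f)\equiv s_jf$, where $s_j=\sum_{|I|=j}\chi(Sq(I))(w^I)$. Every $w^I$ is a square, so by \eqref{square} only the sequences $I=2J$ contribute. Thus $s_j=0$ for odd $j$, and
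$$s_{2j}=\sum_{|J|=j}\chi(Sq(2J))\big((w^J)^2\big)=s_j^2.$$
Hence $s_j=0$ for all $j\ge1$.
\end{proof}

\begin{lem}\label{lin}
Let $1\le a\le m$. Let $y,D_0,D_1,\ldots$ be endomorphisms of a finite-dimensional $\F$-vector space $L$ such that $y^{2^m}=0$ and
\begin{equation}\label{comm}
D_cy^{2^c}+y^{2^c}D_c=y^{2^{c+a}}\qquad\text{for all }c\ge0.
\end{equation}
Then $\dim\big(L/\sum_cD_cL\big)\le2^a(m-a+1)\dim(L/yL)$.
\end{lem}

\begin{proof}
For a finite-dimensional $\F[w]$-module $M$, put
$$g_w(M)=\dim(M/wM)=\dim\ker(w\colon M\to M).$$
This number is additive on direct sums. The first expression shows that it does not increase on passing to a quotient, and the second shows the same for a submodule. Also $\dim(M/w^jM)\le j\,g_w(M)$; in particular $g_{w^2}(M)\le2g_w(M)$.

Put $y_c=y^{2^c}$ and $g=g_y(L)$. By \eqref{comm}, $D_c$ commutes with $y_c^2=y_{c+1}$. Hence $L_c=L/\sum_{i<c}D_iL$ is an $\F[y_c]$-module. Let $M_c=y_{c+a}L_c$. We show by induction on $c$ that
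\begin{equation}\label{ind}
g_{y_c}(M_c)\le g,\qquad\dim(L_c/M_c)\le(c+1)2^ag.
\end{equation}
For $c=0$ this follows from the first paragraph.

Assume \eqref{ind} for some $c$. Consider the $\F[y_{c+1}]$-linear map
$$\pi\colon L_c\to L_{c+1}\oplus L_{c+1},\qquad\pi(u)=([u],[y_cu]).$$
For $v\in L$, the relations $[D_cv]=0$, $[y_cD_cv]=[y_{c+a}v]$ and $[y_c^2D_cv]=0$ hold in $L_{c+1}$. So
$$\pi(D_cv)=(0,[y_{c+a}v]),\qquad\pi(y_cD_cv)=([y_{c+a}v],0).$$
Multiplying by $y_{c+a}$, which is a power of $y_{c+1}$, we get $\pi(M_c)\supset M_{c+1}\oplus M_{c+1}$. Consequently
$$2g_{y_{c+1}}(M_{c+1})\le g_{y_{c+1}}(M_c)\le2g_{y_c}(M_c)\le2g.$$
Next, the projection $L_c\to L_{c+1}$ maps $y_c^{2^a}M_c$ onto $M_{c+1}$. Therefore
$$\dim(L_{c+1}/M_{c+1})\le\dim(L_c/M_c)+\dim(M_c/y_c^{2^a}M_c)\le(c+2)2^ag.$$
This proves \eqref{ind}. Since $M_{m-a}=0$, the case $c=m-a$ gives the lemma.
\end{proof}

\begin{prop}\label{upper}
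For all $m\ge k\ge1$,
$$\sum_{n<2^m}\dim(QP_k)_n\le2^{k(k+1)/2}\,m(m-1)\cdots(m-k+1).$$
\end{prop}

\begin{proof}
For $0\le a\le k$, let $J_a$ be the ideal $(x_1,\ldots,x_a,x_{a+1}^{2^m},\ldots,x_k^{2^m})$ of $P_k$, and put
$$K_a=\{f\in P_k: uf\text{ is hit for every }u\in P_a\},\qquad g_a=\dim P_k/(K_a+J_a).$$
Both $J_a$ and $K_a$ are stable under multiplication by $P_a$ and under $\A$. Indeed, if $f\in K_a$, $u\in P_a$ and $\theta\in\A$, then $u\,\theta(f)\equiv\chi(\theta)(u)f\equiv0$.

Clearly $g_k\le1$. Since $K_0=\A^+P_k$ and $J_0$ vanishes in degrees below $2^m$, the sum in the statement is at most $g_0$. So it suffices to prove that
\begin{equation}\label{step}
g_{a-1}\le2^a(m-a+1)g_a,\qquad1\le a\le k.
\end{equation}

Let $L=P_k/(K_a+J_{a-1})$ and let $y$ be multiplication by $x_a$ on $L$. Then $y^{2^m}=0$ and $\dim(L/yL)=g_a$. Let $D_c=Sq(0,\ldots,0,2^c)$, with $2^c$ in position $a$. Comparing the coefficients of $\xi_a^{2^c}$ in
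$$\lambda(x_a^{2^c}f)=\Big(\sum_{t\ge0}\xi_t^{2^c}x_a^{2^{c+t}}\Big)\lambda(f),$$
we obtain \eqref{comm}.

For $f\in P_k$, Lemma \ref{oper} gives $\Theta_{2^c}(f)\in K_{a-1}$. Since $w_a=1$ and $w_1,\ldots,w_{a-1}\in J_{a-1}$, we also have $\Theta_{2^c}(f)+D_c(f)\in J_{a-1}$. Hence $D_c(f)\in K_{a-1}+J_{a-1}$. As $K_a\subset K_{a-1}$, the space $P_k/(K_{a-1}+J_{a-1})$ is a quotient of $L/\sum_cD_cL$. Now \eqref{step} follows from Lemma \ref{lin}.
\end{proof}

We turn to the lower bound. The next lemma is essentially due to Mitchell \cite{mi}. We derive it from Theorem \ref{stein} by a computation of the kind found in \cite{wwl}.

\begin{lem}\label{free}
Let $m\ge2$ and $b=b_m$. The $\A$-module $P_m$ has a direct summand $S$ such that $S_i=0$ for $i<b$, $\dim S_b=2^{\binom m2}$, and $\A(m-2)S_b$ is an $\A(m-2)$-direct summand of $S$ which is free on $S_b$.
\end{lem}

\begin{proof}
The module $St_m$ forms a block of $\F[GL_m(\F)]$ by itself. Let $\varepsilon$ be the central idempotent of this block and put $S=\varepsilon P_m$. This is an $\A$-direct summand of $P_m$. By Theorem \ref{stein}, $S$ vanishes below degree $b$, $S_b\cong St_m$, and $S_b$ maps onto $(QP_m)_b$.

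Let $\theta=Sq(2^{m-1}-1,\ldots,3,1)$ be the top class of $\A(m-2)$. For $i\le m-2$ we have $\theta Sq^{2^i}=0$. For $i\ge m-1$, the operation $Sq^{2^i}$ vanishes in degree $b-2^i<2^i$. So $\theta$ kills the hit polynomials of degree $b$.

Consider the monomial $f=\prod_{s=0}^{m-2}(x_1\cdots x_{m-1-s})^{2^s}$ of degree $b$. Then $\theta(f)$ is the coefficient of $\prod_{t=1}^{m-1}\xi_t^{2^{m-t}-1}$ in
$$\lambda(f)=\prod_{s=0}^{m-2}\ \prod_{i=1}^{m-1-s}\Big(\sum_{t\ge0}\xi_t^{2^s}x_i^{2^{s+t}}\Big).$$
A sum of powers of $2$ equal to $2^{m-t}-1$ has at least $m-t$ terms, with equality only for the binary expansion. The product has exactly $\sum_{t=1}^{m-1}(m-t)$ factors. So in a contributing term, each $\xi_t^{2^s}$ with $t\ge1$ and $s+t\le m-1$ is chosen exactly once. It follows that
$$\theta(f)=\prod_{s=0}^{m-2}\det\big(x_i^{2^{s+t}}\big)_{1\le i,t\le m-1-s}\ne0.$$

Thus $\theta$ is nonzero on $S_b$. It is therefore injective on this irreducible $GL_m(\F)$-module. The action map $\A(m-2)\otimes S_b\to S$ is then injective on the socle $\theta\otimes S_b$, hence injective. It splits because free $\A(m-2)$-modules are injective.
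\end{proof}

\begin{prop}\label{lower}
For all $m\ge2$, $\ell\ge1$ and $\nu\ge0$,
$$\dim(QP_{m+\ell})_{b_m+\nu}\ge2^{\binom m2}\Big(h(\ell,\nu)-\sum_{2^{m-2}<i\le\nu/2}h(\ell,\nu-i)\Big).$$
\end{prop}

\begin{proof}
Let $R$ be the $\A$-submodule of $P_\ell$ generated by the elements of degree at most $\nu-2^{m-1}$, and let $N=P_\ell/R$. With $S$ as in Lemma \ref{free}, the module $M=S\otimes N$ is a quotient of $P_{m+\ell}$. It vanishes in degrees at most $b_m+\nu-2^{m-1}$. So the $Sq^{2^i}$ with $i\ge m-1$ have zero image in degree $b_m+\nu$, and in this degree $\A^+M$ coincides with $\A(m-2)^+M$. By Lemma \ref{free}, $M$ has an $\A(m-2)$-direct summand which is free on $S_{b_m}\otimes N$. Hence
$$\dim(QP_{m+\ell})_{b_m+\nu}\ge\dim(QM)_{b_m+\nu}\ge2^{\binom m2}\dim N_\nu.$$

The space $R_\nu$ is spanned by values of admissible monomials $Sq^{i_1}\cdots Sq^{i_r}$ of degree at least $2^{m-1}$. Admissibility gives $i_1+\cdots+i_r<2i_1$, so $i_1>2^{m-2}$. By instability, such a value is zero unless $i_1\le\nu/2$. Thus
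$$R_\nu\subset\sum_{2^{m-2}<i\le\nu/2}Sq^i\big((P_\ell)_{\nu-i}\big),$$
and the inequality follows.
\end{proof}

For instance, let $k=10$ and $d=5$, so that $n=279=b_8+32$. Proposition \ref{lower} gives $\dim(QP_{10})_{279}\ge33\cdot2^{28}>8\cdot10^9$, whereas $c(10,5)=121912$.

\begin{proof}[Proof of Main Theorem]
Put $\kappa=k-1$ and $H=h(k,n)$. Then $n+\kappa=\kappa2^d$ and $H=\binom{\kappa2^d}{\kappa}$. If $d\le k$, then $C(k,d)=2^{-\binom d2}H$.

\medskip\noindent
{\it The upper bound for $d<k$.} The case $d=1$ is trivial, so let $d\ge2$. By \eqref{ratio}, $h(k-d,n)\le2^{-d^2}H$. Put $z=n/(n+\kappa-d)\le1$. Lemma \ref{std} i) and \eqref{geom} give
$$\dim(QP_k)_n\le2^{-d^2}H\,\Sigma,\qquad\Sigma=\sum_{i=0}^n\dim(QP_d)_i\,z^i.$$
It suffices to show that $\Sigma\le(6d)^d2^{d(d+1)/2}$.

If $\kappa<2d$, then $n<2^{2d}$, and this follows from Proposition \ref{upper} with $m=2d$. If $\kappa\ge2d$, then $1-z\ge2^{-d-1}$, so $z^i\le e^{-2^j}$ for $i\ge2^{d+1+j}$. We apply Proposition \ref{upper} to the range $i<2^{d+1}$ and to each range $2^{d+1+j}\le i<2^{d+2+j}$. This yields
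\begin{align*}
2^{-d(d+1)/2}\,\Sigma&\le(d+1)^d+\sum_{j\ge0}(d+2+j)^de^{-2^j}\\
&\le d^d\Big(e+\sum_{j\ge0}e^{2+j-2^j}\Big)<10\,d^d\le(6d)^d.
\end{align*}

\medskip\noindent
{\it The upper bound for $d\ge k$.} Here $C(k,d)\ge2^{k\kappa-\binom k2}=2^{\binom k2}$. For $k=3$ the dimension is at most $21$ by \cite{ka}, so let $k\ge4$. Write $\kappa=2^{a_1}+\cdots+2^{a_r}$ with $a_1>\cdots>a_r\ge0$, and put $s=\kappa-r$. Then $1\le s\le k-2$, and $n=\sum_{i=1}^\kappa(2^{d+e_i}-1)$ with
$$(e_1,\ldots,e_\kappa)=(a_1,\ldots,a_{r-1},\,a_r-1,a_r-2,\ldots,a_r-s,\,a_r-s).$$
If $d\ge2k-3$, then $d+e_\kappa\ge k-1$, and Theorem \ref{sum} shows that the dimension does not depend on $d$. We may therefore assume that $d\le2k-3$, so that $n<2^{3k}$. By Proposition \ref{upper},
$$\dim(QP_k)_n\le(3k)^k2^{k(k+1)/2}=(6k)^k2^{\binom k2}\le(6k)^kC(k,d).$$

\medskip\noindent
{\it The lower bound for $\kappa\ge200d$.} Here $p=d$. Let $m$ be the least integer with $2^{m-d-3}\ge d+2$. Then $m\le6d$ and $b_m<2^m<48d\,2^d$. Put $\ell=k-m$ and $\nu=n-b_m$. We have $\ell-1\ge\kappa/2$ and $\nu\ge n/2\ge\kappa2^{d-2}$.

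The number $z=\nu/(\nu+\ell-1)$ satisfies $1-z\ge2^{-d-1}$. Hence
$$\sum_{i>2^{m-2}}z^i\le2^{d+1}e^{-d-2}<\frac12.$$
By Proposition \ref{lower} and \eqref{geom}, $\dim(QP_k)_n\ge2^{\binom m2-1}h(\ell,\nu)$. Repeated use of \eqref{ratio} gives
$$h(\ell,\nu)\ge2^{-m(d+1)}h(k,\nu),\qquad h(k,\nu)\ge e^{-\kappa b_m/\nu}H\ge e^{-192d}H.$$
Since $m^2/2-md\ge-d^2/2$ and $m\le6d$, we conclude that
$$\log_2\dim(QP_k)_n\ge\log_2H-d^2/2-O(d)=\log_2C(k,d)-O(p).$$

\medskip\noindent
{\it The lower bound for $\kappa<200d$.} Here $k\le200p$. Let $\phi(u)=ku-u^2/2$. From $\binom{\kappa2^p}{\kappa}\le(e2^p)^\kappa$ we get $\log_2C(k,d)\le\phi(p)+2k$. So it suffices to prove that
\begin{equation}\label{goal}
\log_2\dim(QP_k)_n\ge\phi(p)-O(k).
\end{equation}
The dimension is positive by Lemma \ref{std} ii), so we may assume that $k\ge50$. Put
\begin{gather*}
u=\min\{d,\,k-\lceil\log_2k\rceil-33\},\qquad n'=\kappa(2^u-1),\\
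m=\lfloor\log_2n'\rfloor-1,\qquad\ell=\kappa-m-32.
\end{gather*}
Then $u\ge1$, $4\le m\le k-34$ and $\ell\ge1$. Since $2^m<n'-b_m<2^{m+2}$, we can write
$$n'=b_m+\nu+s(2^{m-2}-1),\qquad2^{m-2}\le\nu<2^{m-1},\quad0\le s\le32.$$
For this $\nu$, the sum in Proposition \ref{lower} is empty. Using Lemma \ref{std} ii) and iii), we obtain
\begin{align*}
\dim(QP_k)_n&\ge\dim(QP_\kappa)_n\ge\dim(QP_\kappa)_{n'}\\
&\ge\dim(QP_{m+\ell})_{b_m+\nu}\ge2^{\binom m2}h(\ell,\nu).
\end{align*}
Now $h(\ell,\nu)\ge(\nu/k)^{\ell-1}$ and $\nu>n'/16\ge k2^{u-6}$. Therefore
$$\log_2\dim(QP_k)_n\ge\binom m2+(u-6)(k-m-34)\ge\phi(u)+\frac{(m-u)^2}2-O(k).$$
If $u=d$, then $u=p$. Otherwise $\phi(p)-\phi(u)\le(k-u)^2/2=O(k)$. This proves \eqref{goal}, and part i) follows.

\medskip\noindent
{\it The limit.} Fix $d$ and put $t=1-2^{-d}=n/(n+\kappa)$. By \eqref{ratio} and \eqref{geom}, for each $i\ge0$,
\begin{equation}\label{dom}
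h(k,n-i)/H\le t^i,\qquad\lim_{k\to\infty}h(k,n-i)/H=t^i.
\end{equation}
Moreover, $Ht^n(1-t)^\kappa$ is the largest of the $n+k$ terms in the binomial expansion of $(t+(1-t))^{n+\kappa}$. Hence
\begin{equation}\label{mode}
t^{-n}(1-t)^{-k}\le2^d(n+k)H.
\end{equation}

Fix $r\ge0$ and put $m=r+2$. By Lemma \ref{free}, $P_m=F\oplus Y$ as $\A(r)$-modules, with $F$ free and nonzero. Thus $\rho=Y(t)(1-t)^m<1$. Write $k=m\ell+j$ with $0\le j<m$. Expanding $P_k=(F\oplus Y)^{\otimes\ell}\otimes P_j$, we get $P_k=G\oplus Z$, where $G$ is free over $\A(r)$ and $Z=Y^{\otimes\ell}\otimes P_j$. We have $Z(t)=\rho^\ell(1-t)^{-k}$. So \eqref{mode} gives
\begin{equation}\label{small}
\dim Z_{n-i}\le t^{i-n}Z(t)\le\epsilon_kt^iH,\qquad\epsilon_k=2^d(n+k)\rho^\ell,
\end{equation}
and $\epsilon_k\to0$ as $k\to\infty$.

Write $1/A_r(z)=\sum_i\beta_iz^i$. By \eqref{ar}, the zeros of $A_r$ lie on the unit circle, so $\sum_i|\beta_i|t^i<\infty$. The number of free generators of $G$ in degree $n$ is
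$$\sum_{i\ge0}\beta_i\big(h(k,n-i)-\dim Z_{n-i}\big).$$
It differs from $q_r(k)=\dim(P_k/\A(r)^+P_k)_n$ by at most $\dim Z_n$. By \eqref{dom}, \eqref{small} and dominated convergence,
$$\lim_{k\to\infty}q_r(k)/H=1/A_r(t).$$

Finally, $\A^+P_k=\A(r)^+P_k+\sum_{s>r}Sq^{2^s}(P_k)$. So \eqref{dom} gives, for all $k$,
$$0\le\frac{q_r(k)-\dim(QP_k)_n}H\le\sum_{s>r}t^{2^s}.$$
As $r\to\infty$, the right-hand side tends to $0$, and $A_r(t)$ tends to the value $\prod_{i\ge1}(1-t^{2^i-1})^{-1}$ of the Poincar\'e series of $\A$. This proves part ii).
\end{proof}

Since $p\le k$, we have
\begin{equation}\label{size}
\log_2C(k,d)\ge(k-1)p-\binom p2\ge\frac{(k-1)p}2.
\end{equation}
Hence part i) determines the logarithm of the dimension.

\begin{corl}
For $n$ as in \eqref{deg}, uniformly in $d$,
$$\log_2\dim(QP_k)_n=\Big(1+O\Big(\frac{\log k}k\Big)\Big)\log_2C(k,d).$$
In particular, $\log_2\dim(QP_k)_n=k^2/2+O(k\log k)$ for $d\ge k$.
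\end{corl}

We end with the comparison with the bound \eqref{old} of Ph\'uc and Sum.

\begin{corl}
For $n$ as in \eqref{deg}, uniformly in $d$,
$$\dim(QP_k)_n\ge2^{k-O(\log k)}\,c(k,d).$$
\end{corl}

\begin{proof}
Since $c(k,d)<k^32^k$, it suffices to show that $\log_2(\gamma^pC(k,d))\ge2k-O(\log k)$. For $p=1$ this holds because $C(k,1)=\binom{2k-2}{k-1}$. It follows from the first inequality in \eqref{size} for $2\le p\le4$, and from the second for $p\ge5$.
\end{proof}

\end{document}
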